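\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[The maximum third adjacency eigenvalue]{The maximum third adjacency eigenvalue of a graph of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda(n)$ be the maximum of the third adjacency eigenvalue over graphs of order $n$. Tang proved that $\Lambda(n)\le n/3-1$, with equality when $3\mid n$, and asked for the value when $3\nmid n$. We show that for $n=3m+r$ with $r\in\{1,2\}$,
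$$
\Lambda(n)=m-1+\bigl(\sqrt{r+1}-1\bigr)^2+O(1/n).
$$
For all large $n$, every extremal graph is switching equivalent to one of a bounded number of explicit graphs. For a positive proportion of $n$ in each residue class, $\Lambda(n)$ is a root of an explicit cubic. We also find the optimal form of Tang's matrix inequality for every $n\ge3$: the three-partite Tur\'an graph minimises the sum of the two smallest eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. The eigenvalues of a real symmetric matrix $M$ are written $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$. For a graph $G$ with adjacency matrix $A(G)$ we put $\lambda_k(G)=\lambda_k(A(G))$, and we define
\[
\Lambda(n):=\max\{\lambda_3(G):|V(G)|=n\}\qquad(n\ge3).
\]
The question of maximising $\lambda_k$ at a given order goes back to Hong~\cite{Hong1993}.

After work of Leonida and Li~\cite{LeonidaLi} and of Li~\cite{Li}, Tang~\cite{Tang} answered a question of Nikiforov~\cite{Nikiforov} by proving that $\Lambda(n)\le n/3-1$. Sivashankar, Tang and Wakhare~\cite{STW} extended this to all $\lambda_k$ by means of projection constants; the case $k=3$ corresponds to Gr\"unbaum's conjecture, proved in~\cite{CL}. Paulin~\cite{Paulin} found a sharp quadratic inequality between $\lambda_2$ and $\lambda_3$, and Lu~\cite{Lu} showed that the limiting problems have optimisers with finitely many parts. As an upper bound for $\Lambda(n)$, these works give nothing below $n/3-1$. Three equal cliques attain that value, which leaves the following problem.

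\begin{problem}[Tang~{\cite[Remark~3.1]{Tang}}]\label{prob}
Find $\Lambda(n)$ when $3\nmid n$.
\end{problem}

Tang's bound comes from the lower bound $-2n/3$ for the sum of the two smallest eigenvalues of a matrix~\cite[Theorem~1.3]{Tang}. Our first result gives the exact minimum for every $n$. Write $n=p+2q$ with integers $p,q$ satisfying $|p-q|\le1$, and let
\[
\rho_n:=\frac{q+\sqrt{q^2+8pq}}2
\]
be the spectral radius of the Tur\'an graph $K_{p,q,q}$.

\begin{theorem}\label{thm:matrix}
Let $n\ge3$, and let $A$ be a real symmetric matrix of order $n$ with nonnegative diagonal and with off-diagonal entries in $[0,1]$. Then
\[
\lambda_{n-1}(A)+\lambda_n(A)\ge-\rho_n,
\]
and equality holds for $A=A(K_{p,q,q})$.
\end{theorem}

By Weyl's inequality, $\lambda_3(G)+\lambda_{n-1}(\overline G)\le-1$. Hence $\Lambda(n)\le\rho_n/2-1$ for every $n\ge3$. This is smaller than $n/3-1$ whenever $3\nmid n$, and $C_5$ attains it. For large $n$, however, $\Lambda(n)$ lies a constant below $n/3-1$. Our main result identifies this constant. When $3\nmid n$, write
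\[
n=3m+r,\qquad r\in\{1,2\},\qquad\theta:=\sqrt{r+1}-1 .
\]

\begin{theorem}\label{thm:main}
We have $\Lambda(n)=m-1+\theta^2+O(1/n)$. That is,
\[
\Lambda(n)=\Bigl\lfloor\frac n3\Bigr\rfloor-1+O(1/n)+
\begin{cases}
3-2\sqrt2,& n\equiv1\pmod3,\\
4-2\sqrt3,& n\equiv2\pmod3.
\end{cases}
\]
\end{theorem}

To describe the extremal graphs, take disjoint cliques $V_1,V_2,V_3$ of sizes $m+r,m,m$, and distinct vertices $u,v\in V_1$. Join $u$ to $i$ vertices of $V_3$ and $v$ to $j$ vertices of $V_2$, and call the result $G_{i,j}$. Consider two operations, each allowed at most once:
\begin{enumerate}
\item delete the edge $uv$;
\item (only if $r=2$) add one edge between $V_2$ and $V_3$.
\end{enumerate}
Let $\mathcal F_n$ consist of the graphs obtained from some $G_{i,j}$ by $k\ge0$ operations, where
\[
|i-\theta m|<3,\qquad|j-\theta m|<3,\qquad k+|i-j|\le r.
\]
Up to isomorphism, $\mathcal F_n$ has bounded size. Recall that \emph{switching} at a vertex set interchanges edges and non-edges between that set and its complement.

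\begin{theorem}\label{thm:structure}
If $3\nmid n$ and $n$ is sufficiently large, then every graph $G$ of order $n$ with $\lambda_3(G)=\Lambda(n)$ is switching equivalent to a member of $\mathcal F_n$.
\end{theorem}

\begin{theorem}\label{thm:cubic}
Let $n=3m+r$ be sufficiently large, and suppose that an integer $j$ satisfies
\[
-0.14\le\theta m-j\le0.26\quad\text{if }r=1,\qquad
-0.22\le\theta m-j\le-0.05\quad\text{if }r=2.
\]
Then $\Lambda(n)+1$ is the largest root $\lambda$ of
\[
(\lambda-m)(\lambda^2-j)=j^2,
\]
and every extremal graph is switching equivalent to $G_{j,j}$.
\end{theorem}

\begin{remark}
A member of $\mathcal F_n$ consists of five classes of twins and at most four further vertices. So for every large $n$, Theorem~\ref{thm:structure} expresses $\Lambda(n)$ exactly, as a maximum over $O(n^5)$ explicit quotient matrices of order at most $14$. By equidistribution, Theorem~\ref{thm:cubic} covers $40\%$ of the orders $3m+1$ and $17\%$ of the orders $3m+2$. For these orders it gives
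\[
m\bigl(\Lambda(n)-m+1-\theta^2\bigr)=2\theta(j-\theta m)+\theta^3-2\theta^4+O(1/m).
\]
Thus the error term in Theorem~\ref{thm:main} has the right order, and its leading coefficient does not converge.
\end{remark}

Section~\ref{sec:matrix} contains the proof of Theorem~\ref{thm:matrix}. Section~\ref{sec:forms} solves an optimisation problem for binary quadratic forms, and Section~\ref{sec:stab} applies it to nearly extremal graphs. Theorems~\ref{thm:main}--\ref{thm:cubic} follow in Section~\ref{sec:graph}. We use interlacing, Weyl's inequality and the principles of Courant--Fischer and Ky Fan freely; see~\cite[Chapter~4]{HJ}. The all-ones vector and matrix are $\1$ and $J$.

\section{The two smallest eigenvalues}\label{sec:matrix}

We first repeat Tang's argument~\cite[Section~2]{Tang}, keeping the terms that it discards. Slack terms of this kind are used in higher rank in~\cite{STW}.

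Let $Q=RR^T$ be an orthogonal projection of rank two, where $R^TR=I_2$. Regard the rows of $R$ as complex numbers $z_a=c_ae^{i\varphi_a}$ with $c_a\ge0$. Then $\sum c_a^2=2$ and $\sum z_a^2=0$. Put $C=\sum c_a$.

\begin{lemma}\label{lem:slack}
For every symmetric $\pm1$ matrix $S$ of order $n$,
\[
\sum_{a,b}\bigl(|Q_{ab}|-S_{ab}Q_{ab}\bigr)+\frac1{54}\sum_{a,b}c_ac_b\sin^23(\varphi_a-\varphi_b)+\frac5{18}(2n-C^2)\le\frac{4n}3-\tr(SQ).
\]
The three terms on the left are nonnegative, so $\lambda_1(S)+\lambda_2(S)\le4n/3$.
\end{lemma}

\begin{proof}
With $t=|\cos\alpha|$ we have $\sin^23\alpha=(1-t^2)(4t^2-1)^2$, and so
\[
\frac23+\frac7{18}\cos2\alpha-\frac1{18}\cos4\alpha-t=\frac{(1-t)(t+2)(2t-1)^2}9\ge\frac{\sin^23\alpha}{54}.
\]
Take $\alpha=\varphi_a-\varphi_b$, multiply by $c_ac_b$, and sum. The term in $\cos4\alpha$ contributes a nonpositive amount. The term in $\cos2\alpha$ contributes $\frac7{18}|\sum c_ae^{2i\varphi_a}|^2$. This is at most $\frac7{18}(2n-C^2)$, by Bessel's inequality for $\1$ and the orthogonal vectors $(c_a)$ and $(c_ae^{2i\varphi_a})$. Rearranging gives the inequality.
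\end{proof}

The next proof starts by passing to the sign pattern of a plane configuration, as Li~\cite{Li} and Basso~\cite{Basso} do.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The matrix $A(K_{p,q,q})$ has trace zero, one positive eigenvalue and two negative ones, so it gives equality.

Choose $Q$ with $\tr(AQ)=\lambda_{n-1}(A)+\lambda_n(A)$. Perturb the $z_a$ slightly so that no two are orthogonal, and let $H$ be the graph of pairs making an obtuse angle. Then
\[
\tr(AQ)\ge\sum_{a,b}\min(Q_{ab},0)=\tr(A(H)Q),
\]
so we may assume that $A=A(H)$. With $S=J-2A$,
\begin{equation}\label{eq:AS}
-2\bigl(\lambda_{n-1}(A)+\lambda_n(A)\bigr)=\lambda_1(S-J)+\lambda_2(S-J)\le\lambda_1(S)+\lambda_2(S).
\end{equation}
If $3\mid n$, Lemma~\ref{lem:slack} finishes the proof. Assume therefore that $|p-q|=1$. Then $\Delta:=2n/3-\rho_n$ is the smaller root of $\Delta\bigl(n+\frac{p-q}3-\Delta\bigr)=\frac49$, which gives
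\begin{equation}\label{eq:Delta}
\Delta\le\frac1{2n}\quad(n\ge4),\qquad\Delta\le\frac{15}{32n}\quad(n\ge7).
\end{equation}

Negating some of the vectors switches $H$, and conjugates $S$ by a diagonal sign matrix. Make all vectors acute to a chosen one. In the resulting graph the chosen vertex is isolated, and the rest is bipartite with nested neighbourhoods on each side. So this graph either contains an induced $P_4\cup K_1$, or is complete bipartite apart from isolated vertices.

\smallskip
\emph{Case 1: there is an induced $P_4\cup K_1$.} This graph is switching equivalent to $C_5$. Hence $S$ has a principal submatrix with eigenvalues $1$ and $1\pm\sqrt5$, the latter two being double. For $n=5$ we get $\lambda_1(S)+\lambda_2(S)=2\rho_5$, so let $n\ge7$. Put $s_k=\lambda_k(S)/n$ and $w=n^{-2}\le1/49$. By interlacing, $s_3\ge\sqrt w$ and $s_n\le s_{n-1}\le-\sqrt{1.5w}$.

For any four indices, not necessarily distinct, the four triangle products $S_{ab}S_{bc}S_{ca}$ multiply to $1$. They are not all $-1$, by the bipartiteness above. So none or two of them are negative. In either case their sum exceeds the sum of the three $4$-cycle products by $1$. Summing over all indices gives $3\tr S^4=4n\tr S^3-n^4$. As $\sum s_k^2=1$, this says that
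\begin{equation}\label{eq:moment}
\sum_ks_k^2(3s_k-2)^2=1 .
\end{equation}

Suppose that $\lambda_1(S)+\lambda_2(S)>2\rho_n$. Write $s_{1,2}=\frac23-\delta\pm h$ and $y=2\delta^2+2h^2$. Lemma~\ref{lem:slack} and \eqref{eq:Delta} give $0\le\delta\le15w/32$, so
\[
0\le\zeta:=\sum_{k\ge3}s_k^2-2.5w\le\frac19-1.25w-y.
\]
In particular $y\le1/9$ and $0<s_2\le s_1<0.903$. The first two terms of \eqref{eq:moment} therefore sum to at most $9s_1^2y\le7.4y$.

The function $f(x)=12x^{3/2}+9x^2$ is increasing and convex, with $f(0)=0$. The squares of the negative $s_k$ sum to at most $\zeta+1.5w$, and two of these squares are at least $1.5w$. Hence the other terms of \eqref{eq:moment} sum to at most
\begin{align*}
4\sum_{k\ge3}s_k^2+\sum_{s_k<0}f(s_k^2)
&\le4\zeta+f(\zeta)+10w+f(1.5w)\\
&\le\zeta(6+27\zeta)+13.6w\\
&\le\bigl(\tfrac19-1.25w-y\bigr)(9-33.75w)+13.6w\\
&\le1-0.5w-8.3y .
\end{align*}
This contradicts \eqref{eq:moment}, and \eqref{eq:AS} settles Case~1.

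\smallskip
\emph{Case 2: there is no induced $P_4\cup K_1$.} Now some sign vector $\eps$ satisfies $\operatorname{diag}(\eps)S\operatorname{diag}(\eps)=2K-J$, where $K$ is block diagonal with all-ones blocks of sizes $n_1,n_2,n_3\ge0$. The eigenvalues of $2K-J$ are $n-3$ zeros and the roots of $x^3-nx^2+4n_1n_2n_3$. So at most two are positive, and $\lambda_1(S)+\lambda_2(S)=n+\nu$, where $\nu\ge0$ and $\nu^2(\nu+n)=4n_1n_2n_3$.

Suppose that two of the $n_k$ differ by at least $2$. The product $n_1n_2n_3$ is then largest at $(m+1,m+1,m-1)$ or $(m+2,m,m)$, according to the value of $r$. With $\nu_0=n/3-2\Delta$, convexity and \eqref{eq:Delta} give
\[
4n_1n_2n_3\le\frac{4n^3}{27}-\frac{16n}9+\frac{64}{27}\le\frac{4n^3}{27}-2\Delta n^2\le\nu_0^2(\nu_0+n).
\]
Thus $n+\nu\le n+\nu_0=2\rho_n$, as required. So assume that $(n_1,n_2,n_3)=(p,q,q)$. Let $a_k$ and $b_k$ count the signs $+$ and $-$ of $\eps$ in block $k$. Let $x$ be the unit vector with block values proportional to $(0,1,-1)$, so that $(2K-J)x=2qx$.

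If $a_2\ne a_3$, then every orthogonal projection $P$ of rank two satisfies
\[
\frac2q\le(\eps^Tx)^2\le\bigl(\|P\eps\|+\sqrt n\,\|x-Px\|\bigr)^2\le\Bigl(1+\frac n{2q}\Bigr)\bigl(\|P\eps\|^2+2q\|x-Px\|^2\bigr).
\]
Consequently
\[
\tr\bigl((2K-J-\eps\eps^T)P\bigr)\le\frac{4n}3-2q\|x-Px\|^2-\|P\eps\|^2\le\frac{4n}3-\frac2n\le2\rho_n,
\]
and the equality in \eqref{eq:AS} gives the result.

Finally, let $a_2=a_3$. The graph $H$ is a blow-up of the triangular prism, its rank is at most $4$, and it has the eigenvalue $-q$. It has $e=q^2+2a_1a_2+2b_1b_2+a_1b_1$ edges. Its nonsingular induced subgraphs of order four are paths and triangles with a pendant edge. Each has determinant $1$, and there are $d=q^2a_1b_1+2pqa_2b_2$ of them. So the characteristic polynomial of $H$ is $t^{n-4}(t+q)\chi(t)$, where
\[
\chi(t)=t^3-qt^2+(q^2-e)t+d/q .
\]
Since $A\succeq-S/2$, the matrix $A$ has at most two negative eigenvalues, and $\chi$ has at most one negative root. It therefore suffices to show that $\chi(-\omega)\le0$ for $\omega=\rho_n-q$.

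We have $\omega(\omega+q)=2pq$, so $\omega$ lies between $p$ and $q$. The numbers $\alpha=|\omega-q|$ and $\beta=|\omega-p|$ satisfy $\alpha+\beta=1$ and $2p+q-3\omega=2\alpha\beta/\omega\in[0,\frac12]$. It follows that $\beta\le\frac12$. With $k=a_1-a_2$ and $l=b_1-b_2$, expansion gives
\[
-\chi(-\omega)=(\omega-q)a_1b_1+2(\omega-p)a_2b_2-2\omega kl .
\]
Here $k+l=p-q$, and replacing $\eps$ by $-\eps$ interchanges $k$ and $l$. If $p=q+1$, we may assume that $k\ge1$ and $l\le0$. Then $a_2\le\omega$ and $a_1\le2\omega$, so
\[
-\chi(-\omega)=\alpha b_2\Bigl(k-\frac{2\beta a_2}\omega\Bigr)+|l|(2\omega k-\alpha a_1)\ge0 .
\]
If $p=q-1$, we may assume that $k\le-1$ and $l\ge0$. Then $a_1\le\omega$ and $a_2\le2\omega$, so
\[
-\chi(-\omega)=2\beta b_1\Bigl(|k|-\frac{\alpha a_1}\omega\Bigr)+2l(\omega|k|-\beta a_2)\ge0.\qedhere
\]
\end{proof}

\section{Quadratic forms on a plane}\label{sec:forms}

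From now on $r\in\{1,2\}$ is fixed. Note that $r=\theta^2+2\theta$. Let
\[
X=\{x\in\mathbb R^3:x_1+x_2+x_3=0\}.
\]
On $X$ we have $2x_1x_2=x_3^2-x_1^2-x_2^2$, and similarly for the other products. Every quadratic form on $X$ can be written uniquely as
\[
b=[b_1,b_2,b_3]:=b_1x_1^2+b_2x_2^2+b_3x_3^2 .
\]
We write $\min b$ for its minimum over unit vectors of $X$, and $\|b\|=\max|b_k|$. In the orthogonal basis $(0,1,-1)$, $(-2,1,1)$, the matrix of $b$ is
\begin{equation}\label{eq:gram}
\begin{pmatrix}b_2+b_3&b_2-b_3\\ b_2-b_3&4b_1+b_2+b_3\end{pmatrix}.
\end{equation}
By symmetry in the indices, a positive semidefinite form with coefficient sum $\Sigma$ therefore satisfies
\begin{equation}\label{eq:coef}
-\Sigma/3\le b_k\le\Sigma\qquad(k=1,2,3).
\end{equation}

Let $g(t)=\{t\}(1-\{t\})$, where $\{t\}$ is the fractional part. For real $s,t,f$ put
\[
\Phi_{s,t,f}=[\,r-s-t-g(f),\ s-f-g(t),\ t+f-g(s)\,].
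\]
Then $\Phi_{\theta,\theta,0}=\theta^2|x|^2$. The following lemma is the source of the constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:opt}
Suppose that $|f|\le\frac12$, $g(f)\le\min(g(s),g(t))$ and $\min\Phi_{s,t,f}\ge\theta^2$. Then $s=t=\theta$ and $f=0$.
\end{lemma}

\begin{proof}
The form $b=\Phi_{s,t,f}-\theta^2|x|^2$ is positive semidefinite, with coefficient sum
\[
\Sigma=2\theta(1-\theta)-g(s)-g(t)-g(f)\ge0.
\]
As $2\theta(1-\theta)\le\frac12$, we get $g(f)\le\frac16$, and so $\phi:=|f|<\frac14$. By \eqref{eq:coef},
\[
0<\theta^2-\tfrac16\le s-f=\theta^2+b_2+g(t)\le\theta^2+2\theta(1-\theta)<1 .
\]
The distance from $s$ to $\mathbb Z$ is at least $\phi$, so $s\in[\phi,1-\phi]$. The same holds for $t$. With $\tau=(s+t)/2$ and $h=|s-t|/2$, this means that
\begin{equation}\label{eq:range}
h+\phi\le\min(\tau,1-\tau).
\end{equation}

Let $Y_1,Y_2\ge0$ be the diagonal entries of \eqref{eq:gram}, and put $w=(\tau+\theta)/4\in(\frac1{10},\frac12)$. We have $Y_1=2(\tau^2+h^2-\theta^2)$ and $b_1=2(\theta-\tau)-g(f)$. Hence
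\begin{equation}\label{eq:Y}
(1-w)Y_1+wY_2=2h^2-4w\phi(1-\phi).
\end{equation}
Also $Y_1Y_2\ge(b_2-b_3)^2$, where $b_2-b_3=2(s-t)(1-\tau)-2f$. The AM--GM inequality now gives
\begin{equation}\label{eq:key}
h^2\ge2w\phi(1-\phi)+c\,|2h(1-\tau)-\phi|,
\end{equation}
where $c=2\sqrt{w(1-w)}\ge\max(2w,\frac35)$.

Suppose that $h>0$. Using $c\ge2w(1-\phi)$ in \eqref{eq:key}, and then \eqref{eq:range}, we obtain
\[
(\tau+\theta)(1-\tau)(1-\phi)\le h\le(1-\tau)(1-\phi).
\]
So $\tau+\theta\le1$, whence $(\tau+\theta)(1-\tau)\ge\theta$ and $\tau\ge h\ge\theta(1-\phi)>0.3$. It follows that $2w(1-\phi)>0.26$. Now \eqref{eq:key} and \eqref{eq:range} give
\[
h^2\ge0.26\phi+0.6\bigl(2h(h+\phi)-\phi\bigr)\ge1.2h^2,
\]
which is absurd. Thus $h=0$. By \eqref{eq:Y}, $\phi=0$ and $Y_1=0$, so $\tau=\theta$.
\end{proof}

To study forms near this optimum, we use the coordinates
\[
\ell(b)=2\theta b_1+b_2+b_3,\qquad D(b)=b_1-\frac{b_2+b_3}2,\qquad Z(b)=\frac{b_2-b_3}2 .
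\]
The functional $\ell$ is a positive combination of the diagonal entries of \eqref{eq:gram}. Hence
\begin{equation}\label{eq:ellnorm}
\|b\|=O(\ell(b))\qquad\text{for positive semidefinite }b.
\end{equation}
Normalising the basis in \eqref{eq:gram} and computing the smaller eigenvalue, we get
\begin{equation}\label{eq:min}
(2+2\theta)\min b=\ell(b)-N(D(b),Z(b)),
\end{equation}
where
\[
N(D,Z)=\tfrac23\Bigl((2\theta-1)D+(1+\theta)\sqrt{D^2+3Z^2}\Bigr).
\]
Minimising over $Z$ and over $D$, respectively, gives
\begin{equation}\label{eq:Nlow}
N(D,Z)\ge0.82|D|,\qquad N(D,Z)\ge2\sqrt{\theta(2-\theta)}\,|Z|.
\end{equation}
Put $d_+=1/(2\theta)$ and $d_-=3/(4-2\theta)$. Since $N$ is convex, substitution of the endpoints shows that
\begin{equation}\label{eq:Nint}
\begin{aligned}
N(D,0)\le1&\iff-d_-\le D\le d_+,\\
N(D,\pm(1-\theta))\le1&\iff d_+-1-\theta\le D\le1+\theta-d_- .
\end{aligned}
\end{equation}

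Finally, let $V_1'=V_1\setminus\{u,v\}$, and attach linear forms to the vertices of $G_{i,j}$ by
\[
\bar y_u=x_1+\theta x_3,\qquad\bar y_v=x_1+\theta x_2,\qquad\bar y_a=x_k\quad(a\in V_k\setminus\{u,v\}).
\]
A \emph{change} is the addition or deletion of an edge $ab$. Its \emph{form} is $2\bar y_a\bar y_b$ or $-2\bar y_a\bar y_b$, respectively, and its \emph{cost} is the value of $-\ell$ on that form. Up to the symmetry $u\leftrightarrow v$, $V_2\leftrightarrow V_3$, the possible changes are as follows. Numerical costs are rounded down.
\[
\begin{array}{l|c|c|c|c}
\text{change}&\text{form}&\text{cost}&r=1&r=2\\ \hline
\text{add }uV_3&[-1,1,2\theta-1]&0&0&0\\
\text{delete }uV_3&[1,-1,1-2\theta]&0&0&0\\
\text{delete }uv&[2\theta-2-\theta^2,\theta^2,\theta^2]&2\theta(1-\theta)(2-\theta)&0.769&0.497\\
\text{add }V_2V_3&[1,-1,-1]&2-2\theta&1.171&0.535\\
\text{add }V_1'V_2&[-1,-1,1]&2\theta&0.828&1.464\\
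\text{add }uV_2&[\theta-1,-1-\theta,1-\theta]&2\theta(2-\theta)&1.313&1.856\\
\text{delete }uV_1'&[\theta-2,-\theta,\theta]&2\theta(2-\theta)&1.313&1.856\\
\text{delete }V_1'V_1'&[-2,0,0]&4\theta&1.656&2.928\\
\text{delete }V_2V_2&[0,-2,0]&2&2&2
\end{array}
\]

\section{Nearly extremal graphs}\label{sec:stab}

Put $B(G)=A(G)+I-J/2$. For a sign vector $\eps$, let $G^\eps$ be $G$ switched at $\{a:\eps_a=-1\}$. Conjugation by $\operatorname{diag}(\eps)$ sends $B(G^\eps)$ to $B(G)$. Therefore
\begin{equation}\label{eq:switch}
\lambda_3(G^\eps)+1=\lambda_3\bigl(B(G)+\tfrac12\eps\eps^T\bigr)\le\lambda_2(B(G)).
\end{equation}
Asymptotic notation refers to $m\to\infty$. Given a partition $V_1,V_2,V_3$ of $V(G)$, we write
\[
B=B(G)=B_0+E,
\]
where $B_0$ is the matrix of the union of the three cliques on these parts. The nonzero entries of $E$ are $-1$ inside parts and $+1$ between parts. We call the corresponding pairs \emph{wrong}. For $x\in X$, let $\hat x\in\mathbb R^n$ equal $x_k$ on $V_k$. The partition is \emph{good} if its sizes are $m+r,m,m$ and there are $O(m)$ wrong pairs.

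\begin{lemma}\label{lem:rough}
If $\lambda_2(B(G))\ge m$, then some switching of $G$ has a good partition.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:slack} to $S=2B$ and the projection $Q$ onto the top two eigenvectors. Both eigenvalues of $B$ in question are $n/3+O(1)$, and all three slack terms are $O(1)$.

With $c=\sqrt{2/n}$, the third term gives $\sum(c_a-c)^2=2c(\sqrt{2n}-C)=O(1/n)$. By averaging the second term and rotating the plane, we may assume that $\sum c_a\sin^23\varphi_a=O(n^{-1/2})$. Let $w_a/c$ be a sixth root of unity nearest to $e^{i\varphi_a}$. Then
\begin{equation}\label{eq:near}
\sum_a|z_a-w_a|^2\le\sum_a\bigl((c_a-c)^2+cc_a\sin^23\varphi_a\bigr)=O(1/n).
\end{equation}
Switch so that every $w_a/c$ is a cube root of unity. This defines a partition, with sizes $n_1,n_2,n_3$. All but $O(1)$ vertices satisfy $|z_a-w_a|\le c/10$. A wrong pair of such vertices contributes at least $c^2/2=1/n$ to the first slack term. So there are $O(n)$ wrong pairs.

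From $\sum z_a^2=0$ and \eqref{eq:near} we get $\sum w_a^2=O(n^{-1/2})$, that is, $n_k=n/3+O(\sqrt n)$. For a unit $x\in X$, \eqref{eq:near} also shows that $\hat x$ is at distance $O(1)$ from the range of $Q$. Hence $\hat x^T(B-\frac n3I)\hat x=O(n)$. Direct calculation gives
\[
\hat x^T\Bigl(B-\frac n3I\Bigr)\hat x=\frac n3\sum_k\Bigl(n_k-\frac n3\Bigr)x_k^2+O(n).
\]
Thus $n_k=n/3+O(1)$, and moving $O(1)$ vertices makes the partition good.
\end{proof}

We shall twice use the following standard residual estimate.

\begin{lemma}\label{lem:ritz}
Suppose that $G$ has a good partition. Let $U\subset\mathbb R^n$ be a plane on which $\|(B-\lambda I)y\|\le\delta\|y\|$, where $\lambda=m+O(1)$ and $\delta=O(1)$. Then
\[
\lambda_2(B)=\min_{0\ne y\in U}\frac{y^TBy}{\|y\|^2}+O(\delta^2/m).
\]
\end{lemma}

\begin{proof}
We have $\lambda_3(B)\le\lambda_3(B_0)+\|E\|=O(\sqrt m)$. So the projection $Q$ onto the top two eigenvectors satisfies $\|y-Qy\|=O(\delta/m)\|y\|$ on $U$. Thus $Q$ maps $U$ onto its range. As $\|B\|=O(m)$, the Rayleigh quotients of $y$ and $Qy$ differ by $O(\delta^2/m)$.
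\end{proof}

\begin{lemma}\label{lem:F}
For a good partition, define a quadratic form on $X$ by
\[
F(x)=rx_1^2+\hat x^Tz+\|z\|^2,\qquad z=E\hat x/m .
\]
Then $\lambda_2(B)=m+\min F+O(1/m)$.
\end{lemma}

\begin{proof}
Let $|x|=1$ and $y=\hat x+z$. Since $\|z\|_1=O(1)$, we have $\|y\|^2=m+O(1)$, and the vector $(B-mI)y=(B_0-mI)\hat x+Bz$ has bounded entries. So has $B\hat x-my$. Therefore
\[
y^T(B-mI)y=\hat x^T(B_0-mI)\hat x+z^TB\hat x+O(1)=mF(x)+O(1).
\]
Apply Lemma~\ref{lem:ritz} with $\lambda=m$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\lambda_2(B(G))\ge m+\theta^2-O(1/m)$. Then some switching of $G$ is obtained from a graph $G_{i,j}$ with $i,j=\theta m+O(1)$ by $O(1)$ changes of positive cost.
\end{lemma}

\begin{proof}
Consider any sequence of such graphs with $m\to\infty$. It suffices to prove the conclusion along a subsequence. Switch and take a good partition. By Lemma~\ref{lem:F}, $\min F\ge\theta^2-O(1/m)$.

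\smallskip
\emph{Step 1: splitting $F$ among the vertices.} Let $\deg(a)$ be the number of wrong pairs containing $a$. Assign each wrong pair to an endpoint of larger degree, breaking ties arbitrarily. The number of wrong pairs containing $a$ but not assigned to $a$ is at most $\min(\deg(a),O(m)/\deg(a))=O(\sqrt m)$.

Let $k(a)$ be the index of the part containing $a$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. Define
\[
p_a=e_{k(a)}+\frac1{m+2}\sum_{b:\ ab\text{ is assigned to }a}E_{ab}\,e_{k(b)}\in[0,1]^3 .
\]
Then $\sum_a\|p_a-e_{k(a)}\|_1=O(1)$, and $a$ has $mp_{a,k}+O(\sqrt m)$ neighbours in $V_k$. For unit $x$ put $z'_a=p_a\cdot x-x_{k(a)}$. We have $\hat x^Tz=2\hat x^Tz'+O(1/m)$. Also $\|z-z'\|_\infty=O(m^{-1/2})$, so $\|z\|^2=\|z'\|^2+o(1)$. Hence
\begin{equation}\label{eq:Fsum}
F=\sum_a(p_a\cdot x)^2-m|x|^2+o(1).
\end{equation}

\smallskip
\emph{Step 2: applying Lemma~\ref{lem:opt}.} Read indices modulo $3$. For each $a$ choose a median coordinate of $p_a$, and call its index $c$ the \emph{type} of $a$. Then $(p_a\cdot x)^2=\mu_a^2T_a$, where $\mu_a=|p_{a,c+1}-p_{a,c+2}|\le1$ and, for some $t_a\in[0,1]$,
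\[
T_a=(x_{c+1}+t_ax_c)^2=(1-t_a)x_{c+1}^2+t_ax_{c+2}^2-g(t_a)x_c^2 .
\]
Let $f_c$ be the sum of $t_a$ over the vertices of type $c$, and let $m+d_c$ be the number of these vertices. Thus $d_1+d_2+d_3=r$. Define
\[
\Phi=\sum_k\bigl(d_{k-1}+f_{k+1}-f_{k+2}-g(f_k)\bigr)x_k^2 .
\]
By \eqref{eq:Fsum},
\begin{equation}\label{eq:gap}
\Phi-F=\sum_a(1-\mu_a^2)T_a+\sum_c\Bigl(\sum_{a\text{ of type }c}g(t_a)-g(f_c)\Bigr)x_c^2+o(1).
\end{equation}
For $\alpha,\beta\in[0,1]$, the number $g(\alpha)+g(\beta)-g(\alpha+\beta)$ equals $2\alpha\beta$ or $2(1-\alpha)(1-\beta)$. So for all real $\alpha,\beta$,
\begin{equation}\label{eq:subadd}
g(\alpha)+g(\beta)-g(\alpha+\beta)\ge2g(\alpha)g(\beta)\ge0.
\end{equation}
Every summand in \eqref{eq:gap} is therefore positive semidefinite, and $\min\Phi\ge\theta^2-o(1)$.

Formula \eqref{eq:Fsum} is symmetric in the parts, so we may relabel them cyclically to make $g(f_1)$ the least of the $g(f_c)$. Then $\Phi=\Phi_{s,t,f}$ for some $s,t,f$ with
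\[
|f|\le\tfrac12,\qquad f\equiv f_1,\quad s\equiv f_3,\quad t\equiv-f_2\pmod 1.
\]
By \eqref{eq:coef}, $s$ and $t$ are bounded. Lemma~\ref{lem:opt}, applied to limit points, gives $(s,t,f)\to(\theta,\theta,0)$. Hence $\Phi\to\theta^2|x|^2$. As $\min F\ge\theta^2-o(1)$, also $F\to\theta^2|x|^2$, and both sums in \eqref{eq:gap} tend to zero. The coefficient sum of $T_a$ is at least $\frac34$, so
\begin{equation}\label{eq:tight}
\sum_a(1-\mu_a)=o(1),\qquad\sum_{a\text{ of type }c}g(t_a)=g(f_c)+o(1).
\end{equation}

\smallskip
\emph{Step 3: finding $u$ and $v$.} List the vertices of type $3$. By \eqref{eq:subadd} and \eqref{eq:tight}, every partial sum $\alpha$ of their $t_a$ satisfies $g(\alpha)g(f_3-\alpha)=o(1)$, uniformly. So modulo $1$ each partial sum is within $o(1)$ of $0$ or $\theta$. The sums start at $0$ and end near $\theta$. Hence some vertex $u$ of type $3$ has $t_u\to\theta$. In the same way, some vertex $v$ of type $2$ has $t_v\to1-\theta$. Now \eqref{eq:tight} gives $\sum_{a\ne u,v}g(t_a)=o(1)$.

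It follows that $\sum_a\|p_a-p_a^*\|_1=o(1)$ for vectors $p_a^*$ of the following kind. Up to the reflection $p\mapsto\1-p$, we have $p_u^*=(1,0,\theta)$, $p_v^*=(1,\theta,0)$, and $p_a^*\in\{e_1,e_2,e_3\}$ for the other vertices. The set $W=\{a:p_a^*\ne e_{k(a)}\}$ has bounded size, and only $o(m)$ wrong pairs are assigned to vertices outside $W$.

Switch at those vertices of $W$ that need the reflection. Put $u$ and $v$ in $V_1$, and put every other vertex of $W$ in the part given by its basis vector. If the new sizes are $n_k$, then \eqref{eq:Fsum} gives
\[
[n_1-m-2\theta,\ n_2-m+\theta^2,\ n_3-m+\theta^2]=\theta^2|x|^2+o(1).
\]
So the sizes are $m+r,m,m$. The switched graph is thus obtained from some $G_{i,j}$ with $i,j=\theta m+o(m)$ by $k=o(m)$ changes. Taking $i$ and $j$ to be the actual numbers of neighbours of $u$ in $V_3$ and of $v$ in $V_2$, we may assume that all these changes have positive cost.

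\smallskip
\emph{Step 4: from $o(m)$ to $O(1)$.} Let $F$ now refer to the new graph and partition. Put $s=i/m$, $t=j/m$ and $\delta=|s-\theta|+|t-\theta|=o(1)$. Split $z=z_0+z_1$, where $z_0$ comes from $G_{i,j}$ and $\|z_1\|_1=O(k/m)$. The vector $z_0$ equals $sx_3$ at $u$, equals $tx_2$ at $v$, and is $O(1/m)$ elsewhere. If $\Gamma$ is the sum of the forms of the $k$ changes, expansion gives
\[
F=\Phi_{s,t,0}+\Gamma/m+o(k/m)+O(1/m).
\]
We have $\ell(\Phi_{s,t,0}-\theta^2|x|^2)=(s-\theta)^2+(t-\theta)^2$ and $\ell(\Gamma)\le-0.49k$. Since $\min F\ge\theta^2-O(1/m)$, \eqref{eq:ellnorm} yields
\[
k/m+\bigl\|F-\theta^2|x|^2\bigr\|=O(\delta^2+1/m).
\]
So $b=\Phi_{s,t,0}-\theta^2|x|^2$ also has norm $O(\delta^2+1/m)$. But $b_1=2\theta-s-t$ and $b_2-b_3=(s-t)(2-s-t)$, so $\delta=O(\|b\|)$. Hence $\delta=O(1/m)$ and $k=O(1)$.
\end{proof}

\section{Deduction of the graph-theoretic theorems}\label{sec:graph}

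We begin with two eigenvectors of $B(G_{j,j})$, where $j=\theta m+O(1)$. Write $\lambda=m+\kappa$ with $\kappa\in[0,1]$, and $p=j/\lambda$. Each vector equals some number $y$ at $v$, equals $1+y/\lambda$ on the neighbours of $v$ in $V_2$, and equals $1$ on the rest of $V_2$.

The vector $y^-$ is odd under the symmetry $u\leftrightarrow v$, $V_2\leftrightarrow V_3$, vanishes on $V_1'$, and has $y=p+\kappa/\lambda$. Checking the rows shows that it has eigenvalue $\lambda$ if
\begin{equation}\label{eq:odd}
\kappa=p^2+p\kappa/\lambda,\qquad\text{that is,}\qquad(\lambda-m)(\lambda^2-j)=j^2 .
\end{equation}
The vector $y^+$ is even, has $y=p-2+\kappa/\lambda$, and equals $c=-2-h/\lambda$ on $V_1'$, where $h=py-\kappa$. Suppose that $(\kappa-r+2)c=2y-h$, or equivalently
\begin{equation}\label{eq:even}
3\kappa=2r-4p+p^2-\frac{(2-p)\kappa+(\kappa-r+2)h}\lambda .
\end{equation}
Then the sums of $y^+$ over $V_1,V_2,V_3$ are $-2\lambda$, $\lambda+h$, $\lambda+h$, and checking the rows shows that $y^+$ has eigenvalue $\lambda$.

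By the intermediate value theorem, \eqref{eq:odd} and \eqref{eq:even} have solutions $\kappa^-$ and $\kappa^+$, both equal to $\theta^2+O(1/m)$. In both cases $p=\theta+\eta/m+O(m^{-2})$ with $\eta=j-\theta m-\theta^3$. Also $h=-2\theta+O(1/m)$. Substituting, we find that up to $O(1/m)$,
\begin{equation}\label{eq:kappa}
\begin{aligned}
m(\kappa^--\theta^2)&=2\theta\eta+\theta^3=P+2\theta(j-\xi),\\
m(\kappa^+-\theta^2)&=\tfrac13\bigl((2\theta-4)\eta+4\theta-6\theta^2+\theta^3\bigr)=P-\tfrac23(2-\theta)(j-\xi),
\end{aligned}
\end{equation}
where
\[
P=\frac{2\theta^2(1-\theta)}{1+\theta},\qquad\xi=\theta m+\theta^3+\frac{\theta(2-3\theta-\theta^2)}{2+2\theta}.
\]
Numerically, $\xi-\theta m$ is $0.1568\ldots$ for $r=1$ and $0.2376\ldots$ for $r=2$.

\begin{lemma}\label{lem:fine}
Let $G$ be obtained from $G_{i,j}$, where $i,j=\theta m+O(1)$, by $O(1)$ changes whose forms sum to $\Gamma$. Put
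\[
\Psi=P|x|^2+(i-\xi)[-1,1,2\theta-1]+(j-\xi)[-1,2\theta-1,1]+\Gamma .
\]
Then
\begin{equation}\label{eq:fineup}
\lambda_2(B(G))=m+\theta^2+\frac{\min\Psi}m+O(m^{-2}).
\end{equation}
Moreover, with $\gamma=0.03$, some sign vector $\eps$ satisfies
\begin{equation}\label{eq:finelow}
\lambda_3(G^\eps)+1\ge m+\theta^2+\frac{\min(\Psi-\gamma x_1^2)}m-O(m^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Label $G$ so that it differs from $G_{j,j}$ in $O(1)$ pairs. Let $x\mapsto y(x)$ be the linear map sending $(0,1,-1)$ to $y^-$ and $(-2,1,1)$ to $y^+$. For unit $x$ and $y=y(x)$, we have $y_a=\bar y_a+O(1/m)$ and $\|y\|^2=m+O(1)$. Put $\lambda_0=m+\theta^2$. By \eqref{eq:kappa},
\[
y^T\bigl(B(G_{j,j})-\lambda_0I\bigr)y=P|x|^2+(j-\xi)[-2,2\theta,2\theta]+O(1/m).
\]
Each change adds its form, up to $O(1/m)$. Hence for $B=B(G)$,
\[
y^T(B-\lambda_0I)y=\Psi(x)+O(1/m),\qquad\|(B-\lambda_0I)y\|_1=O(1).
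\]
Lemma~\ref{lem:ritz} with $\delta=O(m^{-1/2})$ gives \eqref{eq:fineup}.

For \eqref{eq:finelow}, put
\[
(\sigma,\nu)=\Bigl(0,\frac1{2-\theta}-1\Bigr)\quad(r=1),\qquad(\sigma,\nu)=(2\theta-1,\theta)\quad(r=2).
\]
Choose $\eps$ even under the symmetry of $G_{j,j}$, with $\eps_u=\eps_v=1$, subject to three conditions. Its sum over the neighbours of $v$ in $V_2$ is $\nu m+O(1)$. Its sum over $V_2$ is $\sigma m+O(1)$. Its sum over $V_1'$ is exactly $r$ less than its sum over $V_2$. This is possible because $|\nu|\le\theta$, $|\sigma-\nu|\le1-\theta$, $|\sigma|<1$ and $|V_1'|\equiv m-r\pmod2$. The formulas for $y^\pm$ give $\eps^Ty^-=0$ and $\eps^Ty^+=2L+O(1/m)$, where
\[
L=r+\theta\sigma-(2-\theta)(1+\nu)=\begin{cases}0,&r=1,\\14-8\sqrt3,&r=2.\end{cases}
\]
Also $\eps^TB\eps=-\frac32\sigma^2m^2+O(m)$. For bounded $\psi$, real $\beta$ and $z=y(x)+\beta\eps/m$, it follows that
\begin{multline}\label{eq:test}
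z^T\Bigl(B+\frac12\eps\eps^T-\Bigl(\lambda_0+\frac\psi m\Bigr)I\Bigr)z\\
=\Psi(x)-\psi|x|^2+\Bigl(\frac32(1-\sigma^2)\beta^2-3L\beta x_1+\frac12L^2x_1^2\Bigr)+O\Bigl(\frac{|x|^2+\beta^2}m\Bigr).
\end{multline}
We have $L^2(2+\sigma^2)/(2-2\sigma^2)<0.0292<\gamma$. So the large bracket is at least $-\gamma x_1^2+c_0\beta^2$ for a constant $c_0>0$. If $\psi=\min(\Psi-\gamma x_1^2)-C_0/m$ with a large constant $C_0$, then \eqref{eq:test} is positive definite in $(x,\beta)$. Now \eqref{eq:finelow} follows from \eqref{eq:switch} and the Courant--Fischer principle.
\end{proof}

For $G$ as in Lemma~\ref{lem:fine}, the form $\Psi$ has coordinates
\begin{equation}\label{eq:DZ}
D=(1+\theta)(2\xi-i-j)+D(\Gamma),\qquad Z=(1-\theta)(i-j)+Z(\Gamma).
\end{equation}
Let $\loss(G)$ be $N(D,Z)$ plus the total cost of the changes. By \eqref{eq:min},
\begin{equation}\label{eq:loss}
\min\Psi=P-\frac{\loss(G)}{2+2\theta}.
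\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
Let $j_0$ be the integer for which $D_0=(2+2\theta)(\xi-j_0)-\gamma$ lies in $[0,2+2\theta)$. For the graphs $G_{j_0,j_0}$, $G_{j_0+1,j_0}$ and $G_{j_0+1,j_0+1}$, the coordinates $(D,Z)$ of $\Psi-\gamma x_1^2$ are
\[
(D_0,0),\qquad(D_0-1-\theta,\,1-\theta),\qquad(D_0-2-2\theta,\,0).
\]
By \eqref{eq:Nint}, one of them has $N\le1$. So \eqref{eq:min} and \eqref{eq:finelow} give
\begin{equation}\label{eq:lower}
\Lambda(n)+1\ge m+\theta^2+\frac1m\Bigl(P-\frac{1+2\theta\gamma}{2+2\theta}\Bigr)-O(m^{-2}).
\end{equation}
By \eqref{eq:switch} and Lemma~\ref{lem:rigid}, every extremal graph has a switching $G$ to which Lemma~\ref{lem:fine} applies, with all changes of positive cost. Then \eqref{eq:switch}, \eqref{eq:fineup} and \eqref{eq:lower} prove Theorem~\ref{thm:main}.

Together with \eqref{eq:loss}, they also give $\loss(G)\le1+2\theta\gamma+o(1)<1.05$. We compare this with the table in Section~\ref{sec:forms}.

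Let $r=1$. There is at most one change, and it either deletes $uv$ or adds an edge from $V_1'$ to $V_2\cup V_3$. In the second case $|Z|=|(1-\theta)(i-j)\pm1|\ge1-2\theta$. Then \eqref{eq:Nlow} gives $\loss(G)\ge0.828+0.277$, which is too large. So $Z(\Gamma)=0$, and $N(D,Z)\ge0.949|i-j|$ by \eqref{eq:Nlow}. The number of changes plus $|i-j|$ is therefore at most $1$.

Let $r=2$. The only possible changes are the deletion of $uv$ and the addition of a single edge between $V_2$ and $V_3$. Again $Z(\Gamma)=0$, and now $N(D,Z)\ge0.516|i-j|$. The number of changes plus $|i-j|$ is therefore at most $2$.

In both cases $|D(\Gamma)|\le2$, and $|D|<1.3$ by \eqref{eq:Nlow}. So \eqref{eq:DZ} gives $|2\xi-i-j|<2.4$. Hence $|i-\theta m|<3$ and $|j-\theta m|<3$, and $G\in\mathcal F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The hypothesis implies that $D_1=(2+2\theta)(\xi-j)$ satisfies $0.04\le D_1\le d_+-0.02$. For $G_{j,j}$ we have $(D,Z)=(D_1,0)$, so
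\[
\loss(G_{j,j})=2\theta D_1<0.99,\qquad\Psi=(\min\Psi)|x|^2+D_1x_1^2 .
\]
The number $\lambda=m+\kappa^-$ is the only root of the cubic \eqref{eq:odd} exceeding $m$. By \eqref{eq:kappa} and \eqref{eq:loss}, $\lambda=m+\theta^2+\psi/m$ with $\psi=\min\Psi+O(1/m)$.

Take $\eps$ from the proof of Lemma~\ref{lem:fine}. As $\eps^Ty^-=0$, the vector $y^-$ is an eigenvector of $B(G_{j,j})+\frac12\eps\eps^T$ with eigenvalue $\lambda$. As $D_1\ge\gamma+0.01$, the form \eqref{eq:test} is positive definite on the plane spanned by $y^+$ and $\eps$, which is orthogonal to $y^-$. Hence $\Lambda(n)+1\ge\lambda$.

Every other member of $\mathcal F_n$ has loss at least $1$. For members without changes and with indices differing by at most $1$, this follows from \eqref{eq:DZ} and \eqref{eq:Nint}. Next suppose that the indices are equal and there is one change. Then $D\equiv D_1+D(\Gamma)\pmod{2+2\theta}$, where $D(\Gamma)$ is $-2(1-\theta+\theta^2)$ for the deletion and $2$ for the addition. This gives $|D|\ge0.3$ for $r=1$ and $|D|\ge0.78$ for $r=2$. By \eqref{eq:Nlow}, the loss is at least $0.769+0.246$ or $0.497+0.639$, respectively. The remaining members have $r=2$ and loss at least $0.497+0.516$.

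By Theorem~\ref{thm:structure}, \eqref{eq:switch}, \eqref{eq:fineup} and \eqref{eq:loss}, every extremal graph is therefore a switching of $G_{j,j}$. The top two eigenvalues of $B(G_{j,j})$ are $m+\kappa^\pm$, because the third is $O(\sqrt m)$. By \eqref{eq:kappa}, $\kappa^+>\kappa^-$. So \eqref{eq:switch} gives $\Lambda(n)+1\le\lambda$.
\end{proof}

\begin{remark}
Two aspects of Problem~\ref{prob} are not settled here. Lemma~\ref{lem:rigid} uses compactness, so we have no explicit threshold for $n$, and small orders are covered only by the bound $\Lambda(n)\le\rho_n/2-1$. For large orders outside the range of Theorem~\ref{thm:cubic}, we obtain $\Lambda(n)$ as a maximum over the switchings of $\mathcal F_n$, but not in closed form.
\end{remark}

\end{document}
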